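\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[On extreme values of the Nehari manifold method]
{On extreme values of the Nehari manifold method: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Il'yasov's abstract theorems on the Nehari manifold
method for the equation $DT(u)-\lambda DG(u)=0$ in a Banach space. The
applicability of the method between the extreme values of the nonlinear
Rayleigh quotient is read off from one determinant. The two solutions of the
multiplicity theorem are obtained from a single pointwise passage to the weak
limit. The latter proof uses no multiplier rule, implicit function theorem,
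Arzel\`a--Ascoli theorem or strong convergence, and it removes two of the
original hypotheses.
\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be a real Banach space and let $\Phi_\lambda=T-\lambda G$ be a
differentiable functional on $W$, where $\lambda\in\R$. The Nehari manifold
method \cite{Neh} looks for nonzero solutions of
\begin{equation}\tag{$*$}\label{star}
D\Phi_\lambda(u)=0
\end{equation}
by minimizing $\Phi_\lambda$ under the constraint $D\Phi_\lambda(u)(u)=0$.
Two questions arise: for which $\lambda$ does a constrained minimizer solve
\eqref{star}, and when do such minimizers exist?

Il'yasov \cite{Il} answered both in terms of the nonlinear generalized Rayleigh
quotient $r(u)=DT(u)(u)/DG(u)(u)$. His \emph{applicability theorem}
\cite[Theorems 4.6 and 4.8]{Il} says that, under conditions on the shape of
$r$, minimizers are solutions when $\lambda$ lies between two extreme values of
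$r$. His \emph{multiplicity theorem} \cite[Theorem 6.1 and Corollary 6.3]{Il}
produces two solutions when $r(tu)$ first increases and then decreases in $t$.

The second theorem has by far the longer proof. For a normalized minimizing
sequence $(v_m)$, an additional hypothesis and the Arzel\`a--Ascoli theorem
provide a locally uniform limit of the functions $r(tv_m)$. This is used to find
the sign of $\partial_t r(tu)|_{t=1}$ at the weak limit $u$ of the minimizing
sequence. The cases $r(u)=\lambda$ and $r(u)<\lambda$ are then treated
separately, and the multiplier rule finishes the proof. In concrete problems one
usually proves instead, by contradiction, that minimizing sequences converge
strongly (see e.g. \cite{BW,CIS}). Abstract results for fibering maps with two
critical points have since been obtained in \cite{LRS}, in uniformly convex
spaces, and in \cite{FRS}. The latter is the closest to our setting, since it
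works in reflexive spaces with weakly lower semicontinuous $\Phi_\lambda$ and
$D\Phi_\lambda(u)(u)$.

Our aim is to prove both theorems of \cite{Il}, in full strength, by a shorter
route. Rescaling the weak limit $u$ and comparing it with the same rescaling of
the sequence $(u_m)$ is standard \cite{BW,CIS,Il}. The simplification lies in
where the comparison is made:

\smallskip
\emph{Compare at the points $\tau u$ with $r(\tau u)>\lambda$, and only
afterwards let $\tau u$ tend to the Nehari manifold.}
\smallskip

\noindent
A strict inequality passes from $\tau u$ to $\tau u_m$ by lower semicontinuity
alone, and it yields both minimizers at once. (The single point where $r(\tau u)$
is maximal is already used in \cite[Proposition 6.2]{Il}.) No information that is
uniform in $\tau$ is required, and the position of $u$ on its ray need not be
determined beforehand. As a result, hypothesis \textbf{(b)} of
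\cite[Theorem 6.1]{Il} and the $C^1$ regularity of the constraint can both be
dropped. For the applicability theorem the original proof is already short, and
the gain is more modest: the multiplier rule in $W$ is replaced by a determinant
of order $n+1$, where $n$ is the number of equations.

The two lemmas that turn minimizers into solutions rest on known ideas.
Lemma~\ref{lemV} is the classical open mapping proof of the multiplier rule
(see \cite{Po}), carried out on a finite-dimensional subspace. Lemma~\ref{lemS}
is a local form of the perturbation of rays used in \cite{LWW,SW},
\cite[Theorem 2.1]{FRS} and \cite{PRSS}. Both are proved below, and no result of
the cited papers is used.

Section 2 contains these two lemmas, and Section 3 introduces the quotient.
The applicability theorem is proved in Section 4 and the multiplicity theorem,
independently of it, in Section 5. We do not revisit the boundary value problems
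to which the theorems are applied in \cite{Il}.

\medskip
\noindent\textbf{Notations.}
We write $W=W_1\times\dots\times W_n$ and
$\dot W=(W_1\setminus0)\times\dots\times(W_n\setminus0)$, where the $W_i$ are
nonzero real Banach spaces. For $t\in(0,\infty)^n$ we put
$t\cdot u=(t_1u_1,\dots,t_nu_n)$, and $1_n=(1,\dots,1)$. The partial derivative
with respect to $u_i$ is $D_i$. Weak convergence is denoted by
$\rightharpoonup$, and semicontinuity is always sequential.

\section{Preliminaries}

Throughout, $T,G\in C^1(\dot W,\R)$ and $\Phi_\lambda=T-\lambda G$. The Nehari
manifold is
\[
\N_\lambda=\{u\in\dot W:\ H(u)=0\},\qquad
H(u):=\big(D_i\Phi_\lambda(u)(u_i)\big)_{i=1}^n .
\]
This is the vector method of \cite{Il}. The scalar method is the case $n=1$,
and it applies to systems by regarding $W$ as a single factor. A \emph{ground
state} is a solution of \eqref{star} of least energy among the solutions in
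$\dot W$.

The standing regularity assumption of \cite{Il} is that
$\nabla_t\Phi_\lambda(t\cdot u)$ is of class $C^1$ in $(t,u)$. At $t=1_n$ it gives
\begin{equation}\label{reg}
H\in C^1(\dot W,\R^n).
\end{equation}
When \eqref{reg} holds, $J(u)$ denotes the Jacobian matrix of
$t\mapsto H(t\cdot u)$ at $t=1_n$.

\begin{lem}\label{lemV}
Assume \eqref{reg}. If $u$ is a local minimizer of $\Phi_\lambda$ on
$\N_\lambda$, then $\det J(u)=0$ or $D\Phi_\lambda(u)=0$.
\end{lem}

\begin{proof}
Let $h\in W$. The map
$(t,\varepsilon)\mapsto(H,\Phi_\lambda)(t\cdot u+\varepsilon h)\in\R^{n+1}$ is
$C^1$ near $(1_n,0)$, and by minimality it omits there all values $(0,c)$ with
$c<\Phi_\lambda(u)$. By the inverse function theorem its Jacobian vanishes at
$(1_n,0)$. Since $H(u)=0$, this reads
\[
0=\det\begin{pmatrix}J(u)&DH(u)(h)\\ H(u)^T&D\Phi_\lambda(u)(h)\end{pmatrix}
=\det J(u)\cdot D\Phi_\lambda(u)(h).\qedhere
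\]
\end{proof}

For the scalar method a change of sign is enough, and \eqref{reg} is not needed.

\begin{lem}\label{lemS}
Let $n=1$, $u\neq0$ and $D\Phi_\lambda(u)\neq0$. Suppose that
$\partial_t\Phi_\lambda(tu)$ changes at $t=1$ from positive to negative
(respectively, from negative to positive). Then there is $w\neq0$ such that
$\Phi_\lambda(w)<\Phi_\lambda(u)$ and $\Phi_\lambda(tw)$ has a local maximum
(respectively, minimum) at $t=1$.
\end{lem}

\begin{proof}
Choose $h\in W$ and an open ball $B\subset\dot W$ centred at $u$ such that
$D\Phi_\lambda(\cdot)(h)<0$ on $B$. Choose $K=[a,b]$ with $a<1<b$ so that
$Ku\subset B$ and the stated signs hold on $[a,1)$ and $(1,b]$. Let
$v=u+\varepsilon h$. For small $\varepsilon>0$ we have $Kv\subset B$, and
$\partial_t\Phi_\lambda(tv)$ has the same signs as $\partial_t\Phi_\lambda(tu)$
at $t=a$ and $t=b$. For $t\in K$ the segment from $tu$ to $tv$ lies in $B$ and
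has direction $h$, so $\Phi_\lambda(tv)<\Phi_\lambda(tu)$. Hence
\[
\max_{t\in K}\Phi_\lambda(tv)<\max_{t\in K}\Phi_\lambda(tu)=\Phi_\lambda(u),
\]
with $\min$ in place of $\max$ in the second case. By the signs at $a$ and $b$,
the extremum on the left is attained at some $\tau\in(a,b)$. Take $w=\tau v$.
\end{proof}

\section{The nonlinear generalized Rayleigh quotient}

Put $g(u)=DG(u)(u)$ and $\mathcal W=\{u\in\dot W: g(u)\neq0\}$. As in \cite{Il},
we assume that $t\cdot\mathcal W\subset\mathcal W$ for $t\in(0,\infty)^n$, and we set
\[
r(u)=\frac{DT(u)(u)}{g(u)},\qquad u\in\mathcal W.
\]
All that we need about $r$ comes from the identity
\begin{equation}\label{id}
\sum_{i=1}^nH_i(u)=D\Phi_\lambda(u)(u)=g(u)\,\big(r(u)-\lambda\big).
\end{equation}
It shows that $r(u)=\lambda$ for $u\in\N_\lambda\cap\mathcal W$. Since $g$ is
continuous, it also shows that for such $u$, under \eqref{reg}, the function
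$r(t\cdot u)$ is differentiable at $t=1_n$. For $n=1$ it gives
\begin{equation}\label{id1}
\partial_t\Phi_\lambda(tu)=t^{-1}g(tu)\,\big(r(tu)-\lambda\big),\qquad t>0.
\end{equation}
If $r(u)=\lambda$ and $r(tu)$ is differentiable at $t=1$, then dividing
\eqref{id1} by $t-1$ and letting $t\to1$ we get
\begin{equation}\label{id2}
\partial_t^2\Phi_\lambda(tu)|_{t=1}=g(u)\,\partial_tr(tu)|_{t=1}.
\end{equation}

\section{Basic extreme values}

With $t$ ranging over $(0,\infty)^n$, let
\[
\lambda^*_{min}=\sup_{u\in\mathcal W}\,\inf_t\,r(t\cdot u),\qquad
\lambda^*_{max}=\inf_{u\in\mathcal W}\,\sup_t\,r(t\cdot u).
\]
(Admitting also points $u$ with some zero components, as in \cite{Il}, can only
shrink the ranges of $\lambda$ below.) We need the conditions of \cite{Il} only
at $t=1_n$ and for the given $\lambda$. They then require the following of every
$u\in\N_\lambda\cap\mathcal W$.
\begin{itemize}
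\item[\textbf{(A)}] If $\det J(u)=0$, then $1_n$ is a local extremum point of
$r(t\cdot u)$.
\item[\textbf{(S)}] If $1_n$ is a critical point of $r(t\cdot u)$, then it is a
global minimum or maximum point.
\item[\textbf{(S0)}] If $1_n$ is a critical point of $r(t\cdot u)$, then
$r(t\cdot u)$ is constant in $t$.
\end{itemize}
The next statement contains \cite[Theorems 4.6 and 4.8]{Il}.

\begin{thm}\label{thmA}
Assume \eqref{reg} and {\rm\textbf{(A)}}. Suppose that either {\rm\textbf{(S)}}
holds and $\lambda^*_{min}<\lambda<\lambda^*_{max}$, or {\rm\textbf{(S0)}} holds
and $\lambda<\lambda^*_{max}$. Then every local minimizer $u\in\mathcal W$ of
$\Phi_\lambda$ on $\N_\lambda$ solves \eqref{star}.
\end{thm}

\begin{proof}
Otherwise $\det J(u)=0$ by Lemma~\ref{lemV}, so $1_n$ is a critical point of
$r(t\cdot u)$ by \textbf{(A)}. Under \textbf{(S)}, the number $\lambda=r(u)$ then
equals either $\inf_tr(t\cdot u)\le\lambda^*_{min}$ or
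$\sup_tr(t\cdot u)\ge\lambda^*_{max}$. Under \textbf{(S0)} it equals the latter.
Each case contradicts the choice of $\lambda$.
\end{proof}

\begin{rem}
The condition $u\in\mathcal W$ is automatic when $g$ does not vanish on $\dot W$.
It is implicit in \cite{Il}, where $r$ is evaluated at $u$, and it cannot be
omitted. Indeed, take $n=1$, $W=\R^2$, $T(x,y)=x-x^3/3$ and $G(x,y)=x^2/2$. Then
$r=1/x-x$ has no critical points along rays, $\lambda^*_{min}=-\infty$ and
$\lambda^*_{max}=+\infty$. Near $(0,1)$ the set $\N_\lambda$ is the line $x=0$,
on which $\Phi_\lambda=0$. So $(0,1)$ is a local minimizer, but it is not a
solution.
\end{rem}

\section{Multiplicity result}

We now use the scalar method, so $n=1$, and we do not assume \eqref{reg}.
Suppose that $g>0$ on $W\setminus0$, so that
$\N_\lambda=\{u\neq0: r(u)=\lambda\}$. As in \cite{Il}, the functional
$\Phi_\lambda$ is defined and continuous at $0$, with $\Phi_\lambda(0)=0$.
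We keep the labels of the hypotheses from that paper.
\begin{itemize}
\item[\textbf{(a)}] For each $u\ne0$ the function $r(tu)$ is differentiable in
$t>0$, and there is $t_{u,max}>0$ such that $\partial_tr(tu)>0$ for
$t<t_{u,max}$ and $\partial_tr(tu)<0$ for $t>t_{u,max}$.
\item[\textbf{(c)}] $\inf\{t_{v,max}:\ \|v\|=1\}>0$.
\item[\textbf{(d)}] If $s_mv_m\in\N_\lambda$, $\|v_m\|=1$, $v_m\rightharpoonup0$
and $\inf_ms_m>0$, then $s_m\to\infty$.
\end{itemize}
Define
\begin{gather*}
\lambda^\infty=\sup_{u\neq0}\,\lim_{t\to\infty}r(tu),\qquad
\lambda^\partial_{min}=\max\Big\{\lambda^\infty,\ \sup_{u\neq0}\,\lim_{t\to0}r(tu)\Big\},\\
\N^1_\lambda=\{u\in\N_\lambda:\ \partial_tr(tu)|_{t=1}<0\},\qquad
\N^2_\lambda=\{u\in\N_\lambda:\ \partial_tr(tu)|_{t=1}>0\}.
\end{gather*}
The case $\lambda^\partial_{min}<\lambda<\lambda^*_{max}$ of the following
theorem contains \cite[Theorem 6.1]{Il}.

\begin{thm}\label{thmM}
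Let $W$ be reflexive and $\lambda^\infty<\lambda<\lambda^*_{max}$. Assume
{\rm\textbf{(a)}}, {\rm\textbf{(c)}}, {\rm\textbf{(d)}} and
\begin{enumerate}
\item[(1)] $\Phi_\lambda(u)\to+\infty$ as $\|u\|\to\infty$ with $u\in\N_\lambda$;
\item[(2)] $\Phi_\lambda$ and $r$ are weakly lower semicontinuous on $W$ and
$W\setminus0$, respectively.
\end{enumerate}
Then the following hold.
\begin{enumerate}
\item[(i)] $\Phi_\lambda$ attains its infimum over $\N^1_\lambda$ at a solution
$u^1$ of \eqref{star}, and $\partial_t^2\Phi_\lambda(tu^1)|_{t=1}<0$. If
$\N^2_\lambda=\emptyset$, then $u^1$ is a ground state.
\item[(ii)] If $\N^2_\lambda\neq\emptyset$, which is the case when
$\lambda>\lambda^\partial_{min}$, then $\Phi_\lambda$ attains its infimum over
$\N^2_\lambda$ at a second solution $u^2$. It is a ground state,
$\Phi_\lambda(u^2)<0$ and $\partial_t^2\Phi_\lambda(tu^2)|_{t=1}>0$.
\end{enumerate}
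\end{thm}

\begin{proof}
Write $\Phi=\Phi_\lambda$. Let $u\ne0$. By \textbf{(a)} and the choice of
$\lambda$,
\[
\{t>0:\ r(tu)>\lambda\}=(\alpha(u),\beta(u)),\qquad
0\le\alpha(u)<t_{u,max}<\beta(u)<\infty,
\]
and $r(tu)<\lambda$ outside the closure of this interval. By \eqref{id1},
\begin{equation}\label{shape}
\Phi(tu)\ \text{ is strictly }
\begin{cases}
\text{decreasing on }[0,\alpha(u)]\text{ and on }[\beta(u),\infty),\\
\text{increasing on }[\alpha(u),\beta(u)].
\end{cases}
\end{equation}
The ray through $u$ meets $\N_\lambda$ only at $\beta(u)u\in\N^1_\lambda$ and,
if $\alpha(u)>0$, at $\alpha(u)u\in\N^2_\lambda$. In particular, $\Phi<0$ on
$\N^2_\lambda$. If $\lambda>\lambda^\partial_{min}$, then $\alpha(u)>0$ for all
$u\neq0$.

Fix $j\in\{1,2\}$ with $\N^j_\lambda\neq\emptyset$, and let
$(u_m)\subset\N^j_\lambda$ satisfy
$\Phi(u_m)\to c_j:=\inf_{\N^j_\lambda}\Phi\ge-\infty$. By (1) the sequence is
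bounded, so we may assume that $u_m\rightharpoonup u$. Then $u\neq0$. For $j=2$
this follows from $\Phi(u)\le c_2<0$. For $j=1$, put $v_m=u_m/\|u_m\|$. The
numbers $\|u_m\|=\beta(v_m)>t_{v_m,max}$ stay away from zero by \textbf{(c)}, so
$u=0$ would give $v_m\rightharpoonup0$, and then $\|u_m\|\to\infty$ by
\textbf{(d)}.

Now take any $\tau\in(\alpha(u),\beta(u))$. By (2),
$\liminf r(\tau u_m)\ge r(\tau u)>\lambda$, and so
\begin{equation}\label{key}
\alpha(u_m)<\tau<\beta(u_m)\qquad\text{for all large }m.
\end{equation}
If $j=1$, then $\beta(u_m)=1$, and \eqref{key}, \eqref{shape} give
\[
\Phi(\tau u)\le\liminf\Phi(\tau u_m)\le\lim\Phi(u_m)=c_1 .
\]
Letting $\tau\uparrow\beta(u)$, we see that $u^1:=\beta(u)u$ attains $c_1$.
If $j=2$, then $\alpha(u_m)=1$, and \eqref{key} gives $\tau>1$. Letting
$\tau\downarrow\alpha(u)$, we get $\alpha(u)\ge1$, so by \eqref{shape}
\[
\Phi(\alpha(u)u)\le\Phi(u)\le c_2 .
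\]
Thus $u^2:=\alpha(u)u$ attains $c_2$.

If $D\Phi(u^j)\neq0$, then Lemma~\ref{lemS} yields $w\ne0$ with $\Phi(w)<c_j$,
and $w\in\N^j_\lambda$ by \eqref{shape}. This is impossible, so $u^j$ solves
\eqref{star}. The signs of the second derivatives follow from \eqref{id2}, and
$u^1\neq u^2$ because $\N^1_\lambda$ and $\N^2_\lambda$ are disjoint.

Finally, every nonzero solution lies in $\N^1_\lambda\cup\N^2_\lambda$. If
$\N^2_\lambda=\emptyset$, it follows that $u^1$ is a ground state. Otherwise, for
$w\in\N^1_\lambda$ we have $\Phi(w)>\Phi(\alpha(w)w)\ge c_2$, because
$\alpha(w)w$ either belongs to $\N^2_\lambda$ or equals $0$. Hence $u^2$ is a
ground state.
\end{proof}

The theorem also contains \cite[Corollary 6.3]{Il}.

\begin{cor}
Let $W$ be reflexive, let $\lambda<\lambda^*_{max}$, and assume
{\rm\textbf{(a)}}, {\rm\textbf{(c)}}, {\rm\textbf{(d)}}, {\rm(1)} and {\rm(2)}.
Suppose that, for all $u\neq0$, $r(tu)\to0$ as $t\to0$ and $r(tu)\to-\infty$ as
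$t\to\infty$. Then the solution $u^1$ of Theorem~\ref{thmM}\,{\rm(i)} exists, and
it is a ground state if $\lambda\le0$.
\end{cor}

\begin{proof}
Here $\lambda^\infty=-\infty$. If $\lambda\le0$, then $r(tu)>0\ge\lambda$ on
$(0,t_{u,max}]$ for every $u\neq0$, so $\N^2_\lambda=\emptyset$.
\end{proof}

\end{document}
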